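\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Et}{\operatorname{Et}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GR}{\Gamma_{\SR}}
\newcommand{\cl}[1]{\langle #1\rangle}
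\newcommand{\pfstep}[1]{\par\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Wrinkled solutions and sharp connectivity]{Wrinkled solutions and the sharp connectivity of Haefliger classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fokma, del Pino and Toussaint proved that every section of a jet bundle can be approximated by a wrinkled map into the \'etale space of germs. For an open $\Diff$-invariant relation $\SR$ of dimension $n$, they deduced that the map $B\GR\to B\GR^f$ from the Haefliger classifying space to its formal version is $n$-connected. They predicted that local invariants make this bound sharp and $\pi_n(B\GR)$ uncountable.

We determine what happens in the first degree that these results leave open:
\begin{itemize}
\item Wrinkled approximations are classified by their signed count of sheets, and the \'etale space of solutions is a skeleton of $\SR$ wedged with continuum many spheres.
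\item The group $\pi_n$ of the homotopy fiber of $B\GR\to B\GR^f$ has a presentation by compactly supported deformations of solutions.
\item The prediction holds for every open relation on an algebraic geometry with more than $n$ differential invariants. It can fail with exactly $n$ invariants, and it can fail for a non-algebraic geometry with infinitely many.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

In \cite{FPT}, Fokma, del Pino and Toussaint use the wrinkles of Eliashberg and Mishachev \cite{EM} to turn formal solutions of an open differential relation into singular solutions. This extends to all open geometries a construction of Laudenbach and Meigniez \cite{LM}; a related approximation theorem appears in \cite{CEM}. The results of \cite{FPT} concern existence, and so they bound connectivities from below. They leave open how many singular solutions there are, and whether the bounds are attained.

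Both questions are governed by one kind of object. Two solutions on a disc that agree near its boundary form a sphere in the space of germs of solutions. We show that these spheres account for all the failure of uniqueness. We then ask whether they survive once isomorphic germs are identified. To detect them one would like to integrate a differential invariant, but differential invariants have poles, and an arbitrary solution may run into them. Our main analytic step is an estimate, valid for algebraic geometries, that produces invariant forms which stay bounded near the poles. For non-algebraic geometries this estimate can fail, and all the spheres can die.

We now state the results. A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We write $\cc$ for the cardinality of the continuum.

\subsection{Classification of wrinkled approximations}

Let $\Psi\to M$ be a fiber bundle over a manifold of dimension $m\geq1$. For an open subset $\SR\subset J^r\Psi$, let $\Et(\SR)$ be the space of germs of solutions of $\SR$, with the \'etale topology. It is called $\operatorname{EtSol}_\SR(M)$ in \cite{FPT}. It comes with the jet map $p_r:\Et(\SR)\to\SR$ and a local diffeomorphism $p_b:\Et(\SR)\to M$. A \textbf{wrinkled submersion} is a map that is a submersion except in disjoint balls, in each of which it is equivalent to the standard wrinkle of \cite{EM}. The main theorem of \cite{FPT} reads:
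\begin{enumerate}
\item[(F1)] Let $F:M\to J^r\Psi$ be a section and $\SR$ a neighborhood of its image. There is a wrinkled submersion $G:M\to\Et(\SR)$ such that $p_b\circ G$ is a wrinkled submersion, arbitrarily $C^0$-close to the identity, whose regularized differential is homotopic to $j^1(\id)$ via formal submersions.
\end{enumerate}

Suppose that $M$ is closed and that $G:M\to\Et(\SR)$ is any map with $p_b\circ G$ close to the identity. Its \textbf{sheet count} $c(G)$ assigns to each germ $e$ the local degree of $G$ over $e$. At a regular value this is the signed number of preimages. A \textbf{virtual solution} of $\SR$ assigns to each $x\in M$ a finite formal integer combination of germs of solutions at $x$, in a way that is locally of the form $x\mapsto\sum n_i[s_i]_x$ with $\sum n_i=1$. Sheet counts are virtual solutions. Our first theorem says that they can be prescribed, and that they are the only invariant.

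\begin{theorem}\label{thm:classification}
Let $M$ be closed, connected and of dimension $m\geq2$. Let $F:M\to J^r\Psi$ be a section, and let $\SR$ be a neighborhood of its image, however thin, that is a bundle of open balls over $M$.
\begin{itemize}
\item Every virtual solution of $\SR$ is the sheet count of a wrinkled submersion $G:M\to\Et(\SR)$ with all the properties in \textup{(F1)}.
\item Two such maps are homotopic in $\Et(\SR)$ if and only if their sheet counts agree.
\end{itemize}
\end{theorem}

\subsection{The homotopy type of \'etale space}

A second result of \cite{FPT} is:
\begin{enumerate}
\item[(F2)] For every open $\SR$, the map $p_r:\Et(\SR)\to\SR$ is $m$-connected.
\end{enumerate}
We identify this map up to weak equivalence.

\begin{theorem}\label{thm:type}
Let $\Psi$ have fibers of positive dimension, let $\SR\subset J^r\Psi$ be open, connected and non-empty, and let $\SR^{(m)}$ be the $m$-skeleton of a triangulation. There is a weak equivalence
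\[ \SR^{(m)}\vee\bigvee_{\cc}S^m\longrightarrow\Et(\SR) \]
whose composition with $p_r$ is homotopic to the map that includes the skeleton and collapses the spheres. In particular, $p_r$ is never $(m+1)$-connected.
\end{theorem}

\subsection{Classifying spaces of geometric structures}

Now let $\Psi$ be a natural bundle of dimension $n$ and $\SR\subset J^r\Psi$ an open $\Diff$-invariant relation, both considered over $\R^n$. Let $\Gamma^n$ be the groupoid of germs of diffeomorphisms of $\R^n$. Following \cite{FPT}, we form the action groupoids
\[ \GR=\Gamma^n\ltimes\Et(\SR),\qquad \GR^f=J^{\tilde r}\Gamma^n\ltimes\SR, \]
where $\tilde r\geq1$ is such that $\tilde r$-jets of diffeomorphisms act on $\SR$. The space $B\GR$ classifies Haefliger structures with a transverse solution of $\SR$. The last result that we use from \cite{FPT} is:
\begin{enumerate}
\item[(F3)] The \textbf{scanning map} $B\GR\to B\GR^f$ is $n$-connected.
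\end{enumerate}

\subsubsection{The first obstruction}

A \textbf{deformation} is a smooth path $(s_t)_{t\in[0,1]}$ of solutions on a disc $D\subset\R^n$ that is independent of $t$ outside a compact set. Here a disc is an open set diffeomorphic to $\R^n$. Assume that $B\GR^f$ is connected; otherwise we treat its components separately. Its universal cover pulls back to a $\Gamma^n$-equivariant covering $\widetilde\SR\to\SR$. A \textbf{marking} of a deformation is a lift of $j^rs_t$ to $\widetilde\SR$.

\begin{definition}
The \textbf{deformation group} $\SC(\SR)$ is the abelian group with a generator $\cl{s_t}$ for each marked deformation, and the following relations.
\begin{enumerate}
\item[(R1)] $\cl{s_t}$ is additive under concatenation, and invariant under compactly supported homotopies of paths of solutions with fixed ends.
\item[(R2)] If the image of an embedding $e:D'\to D$ contains the support of the deformation, then $\cl{e^*s_t}=\pm\cl{s_t}$, according to whether $e$ preserves the orientation.
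\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:obstruction}
Let $\SR$ be any open $\Diff$-invariant relation of dimension $n\geq2$ with $B\GR^f$ connected. The group $\pi_n$ of the homotopy fiber of the scanning map is isomorphic to $\SC(\SR)$. Hence the scanning map is $(n+1)$-connected if and only if $\SC(\SR)=0$.
\end{theorem}

\subsubsection{Sharpness}

The authors of \cite{FPT} expect (F3) to be sharp for most relations because solutions have local invariants, and they expect $\pi_n(B\GR)$ to be uncountable in many cases. We make the hypothesis precise as follows.

Let $G_a$ be the group of $a$-jets of diffeomorphisms of $(\R^n,0)$. The bundle $\Psi$ is determined by the action of some $G_a$, with $a\geq1$, on its fiber $\Psi_0$. If $G_a$ acts on $X$, then $G_{k+a}$ acts on the space $X_k$ of $k$-jets at $0$ of sections of the associated natural bundle.

\begin{definition}\label{def:moduli}
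The bundle $\Psi$ has \textbf{algebraic moduli} if there is a nonsingular irreducible real algebraic set $X$, with a regular action of $G_a$, such that:
\begin{itemize}
\item some smooth equivariant map $\Psi_0\to X$ is a submersion on a dense set, and
\item for some $k$, all orbits in $X_k$ have codimension greater than $n$.
\end{itemize}
\end{definition}

The second condition says that there are more than $n$ independent differential invariants. It holds whenever $\dim X>n$, because $\dim X_k=\dim X\cdot\binom{n+k}{n}$ and $\dim G_{k+a}<n\binom{n+k+a}{n}$. Real projective varieties are isomorphic to algebraic sets \cite{BCR}, so they are allowed as $X$. Examples include tensor bundles of rank greater than $n$, affine connections for $n\geq2$, conformal structures for $n\geq3$, almost complex structures for $n\geq4$, and maps to any manifold of dimension greater than $n$.

\begin{theorem}\label{thm:sharp}
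Let $\Psi$ have algebraic moduli and let $\SR\subset J^r\Psi$ be any non-empty open $\Diff$-invariant relation. For every base point, the kernel of
\[ \pi_n(B\GR)\longrightarrow\pi_n(B\GR^f) \]
contains continuum many elements that are linearly independent in $H_n(B\GR;\R)$. In particular, $\pi_n(B\GR)$ is uncountable and the scanning map is not $(n+1)$-connected.
\end{theorem}

The relation itself need not be semialgebraic, and its solutions may be arbitrarily degenerate. The bound of \cite{FPT} for mapping spaces is then sharp as well.

\begin{corollary}\label{cor:maps}
Let $\SR$ be as in Theorem~\ref{thm:sharp}, and let $M$ be closed, oriented and of dimension $m\leq n$. The $(n-m)$-connected map $\Maps(M,B\GR)\to\Maps(M,B\GR^f)$ is not $(n-m+1)$-connected.
\end{corollary}

\begin{remark}
For volume forms and Riemannian metrics, sharpness is classical and is detected by the transverse volume \cite{Ha,Hu}. That argument needs a natural volume form defined on all solutions. Distributions, conformal structures and almost complex structures have none.
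\end{remark}

\subsubsection{Optimality of the hypotheses}

The threshold in Definition~\ref{def:moduli} cannot be lowered. Maps to $\R^n$ have exactly $n$ invariants, and we show in Section~\ref{sec:vanishing} that the scanning map of the relation of local diffeomorphisms to $\R^n$ is $(n+1)$-connected. Among distributions, Theorem~\ref{thm:sharp} covers exactly the cases in which its conclusion is true.

\begin{theorem}\label{thm:distributions}
Let $\Psi$ be the bundle of $k$-plane fields in dimension $n$, with $0<k<n$.
\begin{itemize}
\item If $k(n-k)>n$, no non-empty open $\Diff$-invariant relation has an $(n+1)$-connected scanning map.
\item In the remaining cases, the relations defining line fields and contact, even-contact and Engel structures have $(n+1)$-connected scanning maps.
\end{itemize}
\end{theorem}

\begin{remark}
The contact case is due to McDuff \cite{McD}, and Nariman \cite{Na} improved it by one degree. The other cases of the second item rest on the perfectness theorems of Thurston \cite{Th} and Rybicki \cite{Ry}.
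\end{remark}

Finally, algebraicity cannot be dropped. Local invariants alone do not force sharpness, however many there are.

\begin{theorem}\label{thm:counter}
For every $d\geq3$ there is a natural bundle $\Psi$ of dimension $2$ with $d$-dimensional fibers, and hence with infinitely many independent local differential invariants, such that for $\SR=J^0\Psi$ the space $B\GR^f$ is weakly contractible and $B\GR$ is $2$-connected.
\end{theorem}

For algebraic geometries with at most $n$ invariants both behaviors occur, as volume forms and contact structures show. Theorem~\ref{thm:obstruction} applies to them, but we do not compute $\SC(\SR)$ in every such case.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts about \'etale spaces, and Section~\ref{sec:frag} breaks their cycles into small spheres. Theorems~\ref{thm:classification} and~\ref{thm:type} are proven in Section~\ref{sec:etale}, and Theorem~\ref{thm:obstruction} in Section~\ref{sec:obstruction}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and can be read directly after Section~\ref{sec:prelim}. Section~\ref{sec:vanishing} contains Theorems~\ref{thm:distributions} and~\ref{thm:counter}.

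\section{Preliminaries: the topology of \'etale space}\label{sec:prelim}

Let $\SR$ be an open relation over $M$ and write $E=\Et(\SR)$. A local solution $s$ defines an open embedding $[s]:x\mapsto[s]_x$ into $E$, whose image we call the \textbf{graph} of $s$. The space $E$ is not Hausdorff, but its points are closed. Excision and Mayer--Vietoris for open sets need no separation axiom. Neither does the fact that a union of two open sets is weakly equivalent to their homotopy pushout \cite[Section 6.7]{tD}. Homology has coefficients in the orientation system of $M$, pulled back where necessary.

\subsection{Maps and cells}

\begin{lemma}\label{lem:local}
Let $K$ be compact Hausdorff, $f:K\to E$ continuous, and $x\in M$. There are a disc $W\ni x$, a finite partition of $(p_bf)^{-1}(W)$ into open sets $O_i$, and solutions $s_i$ defined near $\overline W$, such that $f=[s_i]\circ p_bf$ on $O_i$.
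\end{lemma}
\begin{proof}
The fiber $p_b^{-1}(x)$ is discrete, so $f$ takes finitely many values $[s_i]_x$ in it. Their preimages are disjoint compact sets. These have disjoint open neighborhoods that $f$ maps into the respective graphs. By compactness, the neighborhoods cover $(p_bf)^{-1}(W)$ when $W$ is small.
\end{proof}

\begin{lemma}\label{lem:CW}
The space $E$ is weakly equivalent to a CW complex of dimension at most $m$ with at most $\cc$ cells.
\end{lemma}
\begin{proof}
Well-order the graphs $U_\alpha$ of solutions over discs, and put $E_\alpha=\bigcup_{\beta<\alpha}U_\beta$. We build an increasing family of CW models for the $E_\alpha$. The set $U_\alpha\cap E_\alpha$ is an open subset of $\R^m$, so it has the homotopy type of a countable complex of dimension less than $m$ \cite{Wh}. Since $U_\alpha$ is contractible, attaching the cone on this complex to the model of $E_\alpha$ gives a model of $E_{\alpha+1}$. At limit ordinals we take unions. This is valid because a compact set in an increasing union of open sets lies in one of them.
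\end{proof}

\subsection{Local degrees}

For $e\in E$, excision gives $H_m(E,E\setminus e)=\Z$. The image of a homology class in this group is its \textbf{local degree} at $e$. The next lemma is a form of Poincar\'e duality; compare \cite{CM}.

\begin{lemma}\label{lem:degree}
Let $A\subset E$ be closed. A class in $H_m(E,E\setminus A)$ is determined by its local degrees at the points of $A$. If $M$ is closed, every virtual solution is the local degree function of a class in $H_m(E)$ that projects to $[M]$.
\end{lemma}
\begin{proof}
Consider a class whose local degrees vanish. It comes from $H_m(E_l,E_0)$, where $E_0=E\setminus A$ and $E_j=E_{j-1}\cup U_j$ for some graphs $U_j\cong\R^m$. Its image in $H_m(E_l,E_{l-1})=H_m(U_l,U_l\cap E_{l-1})$ is zero, by the same statement for $\R^m$ \cite[VIII.3.3]{Do}. So it comes from $H_m(E_{l-1},E_0)$, and it vanishes by induction.

Cover $M$ by finitely many compact sets $K$, near each of which the virtual solution has the form $\sum n_i[s_i]$. The same combination of images of the fundamental class along $K$ is a class in $H_m(E,E\setminus p_b^{-1}K)$ with the required local degrees. By the first part these classes agree on overlaps, so Mayer--Vietoris glues them. The projection of the result has local degree $\sum n_i=1$ everywhere.
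\end{proof}

\subsection{Elementary spheres}

Let $s$ and $s'$ be solutions on a disc $D$ that agree outside a closed ball $K\subset D$. Let $\Sigma$ consist of two copies of $D$ glued along $D\setminus K$. It is weakly equivalent to $S^m$, and $[s]$ and $[s']$ define a map $\Sigma\to E$. We call it an \textbf{elementary sphere} and write $z(s,s')\in H_m(E)$ for its class, oriented so that its local degrees are $[s']-[s]$. If $s$ and $s'$ are the ends of a deformation, the sphere becomes null-homotopic in $\SR$.

\section{Fragmentation}\label{sec:frag}

In this section we show that elementary spheres generate the kernel of $p_r$ on $H_m$. The method is an adaptation of Thurston's fragmentation \cite{Th,Na}.

\subsection{Fragmentation in a box}

Take a fibered chart $U\times\R^d$ of $\Psi$, with $U\subset\R^m$ an open ball. A \textbf{box} is the set of jets over $U$ all of whose fiber coordinates have absolute value less than some $\varepsilon$. Any local section can be made the zero section of a chart, so boxes form a basis for the topology of $J^r\Psi$. The solutions of a box form a convex set containing $0$.

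Let $W_1,\dots,W_p$ be open sets covering a compact set $K\subset\R^m$. Choose a partition of unity $\chi_0,\dots,\chi_p$ on $\R^m$ in which $\chi_0$ vanishes near $K$ and each other $\chi_i$ has compact support in $W_i$. Starting from $0$, add $\chi_0/L,\dots,\chi_p/L$ one at a time, and do this $L$ times. We call the resulting sequence $0=\rho_0\leq\dots\leq\rho_J=1$ a \textbf{staircase}. Each $\rho_j$ is within $O(1/L)$ of a constant in the $C^r$-norm. So if the jets of $s$ lie in a compact subset of a box $B$ and $L$ is large, all the $\rho_js$ are solutions of $B$.

\begin{lemma}\label{lem:box}
For a box $B$, the group $H_m(\Et(B))$ is generated by elementary spheres.
\end{lemma}
\begin{proof}
By (F2) and the Hurewicz theorem it suffices to consider a map $f:S^m\to\Et(B)$. Cover the image of $p_bf$ by finitely many discs as in Lemma~\ref{lem:local}, and take a staircase with $L$ large. Multiplying germs by $\rho_j$ gives maps $\rho_jf:S^m\to\Et(B)$. The last one is $f$. The first one lies in the graph of $0$, which is contractible.

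Two consecutive maps differ only over a compact subset of one disc $W$. On $O_i$ they are $[\rho_js_i]\circ p_bf$ and $[\rho_{j+1}s_i]\circ p_bf$. For a fine triangulation of $S^m$, their difference is therefore a sum over $i$ of cycles that factor through the elementary sphere of $(\rho_js_i,\rho_{j+1}s_i)$. Each of these is homologous to a multiple of that sphere.
\end{proof}

\subsection{From boxes to relations}

Let $\SR'\to\SR$ be a local homeomorphism, with $\SR'$ not necessarily Hausdorff. For $O\subset\SR'$ open, put $\Et(O)=O\times_\SR\Et(\SR)$, and let $h_i(O)$ be the $i$th relative homology group of the map $\Et(O)\to O$. A box in $\SR'$ is an open set mapped homeomorphically onto a box. Boxes are contractible, so $h_{m+1}(B)=H_m(\Et(B))$.

\begin{lemma}\label{lem:cosheaf}
We have $h_i(O)=0$ for $i\leq m$. For every open cover $\{O_\alpha\}$ of $O$, the sequence
\[ \bigoplus_{\alpha,\beta}h_{m+1}(O_\alpha\cap O_\beta)\longrightarrow\bigoplus_\alpha h_{m+1}(O_\alpha)\longrightarrow h_{m+1}(O)\longrightarrow0 \]
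is exact.
\end{lemma}
\begin{proof}
The groups $h_i$ satisfy Mayer--Vietoris and commute with directed unions. Suppose that $h_{i-1}$ vanishes on all open sets. Then the analogous sequence for $h_i$ is exact for covers by two sets, and hence for all covers \cite[Section VI.1]{Br}. If $i\leq m$, then $h_i$ vanishes on boxes by (F2), so it vanishes on all open sets. Both claims follow by induction on $i$.
\end{proof}

\section{Wrinkled solutions and \'etale space}\label{sec:etale}

\subsection{Classification}

We use the following case of \cite[Theorem 1.5A]{EM}. A map $M\to M$ covered by a formal submersion can be $C^0$-approximated by a wrinkled submersion with arbitrarily small wrinkles, whose regularized differential is homotopic to the given formal submersion.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Write $E=\Et(\SR)$ and fix a metric on $M$. If $p_bG$ is close to the identity, short geodesics give a homotopy between the two. So $G_*[M]\in H_m(E)$ is defined, and $c(G)$ is its local degree function. It is a virtual solution by Lemma~\ref{lem:local}.

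\pfstep{Realization by a continuous map}
Let $w\in H_m(E)$ be the class that Lemma~\ref{lem:degree} associates with the given virtual solution. Take $G_0$ from (F1), with $p_bG_0$ within $\varepsilon$ of the identity. The class $w-G_{0*}[M]$ vanishes in $H_m(\SR)=H_m(M)$, so it comes from $h_{m+1}(\SR)$. By Lemmas~\ref{lem:box} and~\ref{lem:cosheaf}, it is a finite sum of elementary spheres over discs of diameter less than $\varepsilon$.

Choose distinct points $x$, one in each of these discs. The part of $E$ over the ball of radius $2\varepsilon$ around $x$ is path-connected by (F2). Using a path in it, add the sphere to $G_0$ by a connected sum in a tiny ball around $x$. We obtain a map $f:M\to E$ with $f_*[M]=w$ and with $p_bf$ within $3\varepsilon$ of the identity.

\pfstep{Wrinkling}
Choose finitely many compact sets $K_i$, whose interiors cover $M$, and solutions $s_i$ with $f=[s_i]\circ p_bf$ on $K_i$. Then $s_i=s_j$ near the compact set $p_bf(K_i\cap K_j)$. Hence every map $g$ close enough to $p_bf$ has a lift $G$ given by $[s_i]\circ g$ on $K_i$. The short homotopy from $p_bf$ to $g$ lifts in the same way, so $G\simeq f$.

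Parallel transport along short geodesics is a formal submersion covering $p_bf$, and it is homotopic to $j^1(\id)$. Let $g$ be a corresponding wrinkled approximation with each wrinkle inside some $K_i$. Its lift $G$ is the required wrinkled submersion.

\pfstep{Uniqueness}
Homotopic maps have the same class, up to a sign coming from the orientation system. The sign is positive because both classes project to $[M]$.

Conversely, let $c(G)=c(G')$. Then $G_*[M]=G'_*[M]$ by Lemma~\ref{lem:degree}. Replace $p_b:E\to M$ by a fibration. By (F2) its fiber $\Phi$ is $(m-1)$-connected. The maps $G$ and $G'$ define sections, which we may homotope to agree outside a disc. The only obstruction to a homotopy between them lies in
\[ H^m(M;\pi_m\Phi)\cong H_0(M;\pi_m\Phi\otimes\mathrm{or})\cong H_{m+1}(M,E), \]
where we used Poincar\'e duality and the relative Hurewicz theorem. The boundary map to $H_m(E)$ takes the obstruction to $\pm(G'_*[M]-G_*[M])=0$. This map is injective because $H_{m+1}(M)=0$.
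\end{proof}

\subsection{Homotopy type}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Write $S=\bigvee_\cc S^m$, always mapped to $\SR$ by a constant map, and put $A=\SR^{(m)}$. Let $X$ be the CW model of $E=\Et(\SR)$ from Lemma~\ref{lem:CW}. We show that $X\simeq X\vee S\simeq A\vee S$ over $\SR$.

\pfstep{Splitting off spheres}
In a box, put $s_t=t\beta$ for $t\in[0,1]$, where $\beta$ is a small bump function with $\beta(x_0)\neq0$. Let $E'$ be the open set obtained by removing from $E$ the germs $[s_t]_{x_0}$ with $t>0$. Adding back the graphs of the $s_t$ one at a time, we see that $E$ is weakly equivalent to $E'$ with one $m$-cell attached for each $t>0$. Within the punctured graph of $s_t$, the attaching sphere can be enlarged until it avoids $\supp\beta$. It then contracts in the graph of $s_0$. So $E$ is weakly equivalent to the wedge of $E'$ with the elementary spheres of the pairs $(s_0,s_t)$. These are null-homotopic in $\SR$. Since $S\vee S\cong S$, we get $X\simeq X\vee S$ over $\SR$.

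\pfstep{Comparison with the skeleton}
This is Whitehead's stabilization argument. Both $X$ and $A$ have dimension at most $m$ and are $m$-connected over $\SR$. If $m=1$, both are graphs whose fundamental groups surject onto $\pi_1\SR$. Multiplying the free generators of one by suitable words in the other shows that $X\vee A\vee S$ is equivalent over $\SR$ to both $X\vee S$ and $A\vee S$.

Let $m\geq2$ and $\pi=\pi_1\SR$. Lift $A\to\SR$ to $X$, up to homotopy. Extend the lift to $f:A\vee S\to X$ by using $\cc$ spheres to represent all of $\ker(\pi_mX\to\pi_m\SR)$, and by collapsing $\cc$ further spheres. Then $f$ is an $m$-connected map over $\SR$. As $\dim X\leq m$, it has a homotopy section $g$.

The module $P=\ker\pi_m(f)=\pi_{m+1}(X,A\vee S)$ is the only homology group of the relative chain complex of the universal covers. This complex is free over $\Z\pi$ and ends in degree $m+1$, so $P$ is projective. Moreover, $P$ has cardinality $\cc$, and the collapsed spheres span a free summand of rank $\cc$. By the Eilenberg swindle, $P$ is free of rank $\cc$. A basis of $P$ and the map $g$ define a map $X\vee S\to A\vee S$ over $\SR$. It is an isomorphism on $\pi_1$ and on the homology of the universal covers, and hence an equivalence.
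\end{proof}

\section{The deformation group}\label{sec:obstruction}

From now on $\SR$ is open and $\Diff$-invariant, and $M=\R^n$. We model classifying spaces by fat realizations of nerves. Let $\SC_0$ be the group defined like $\SC(\SR)$, but with (R2) imposed only for inclusions of discs. We first identify $\SC_0$ with $h_{n+1}(\widetilde\SR)$, and then take the diffeomorphisms into account.

\subsection{Small deformations}

\begin{lemma}\label{lem:small}
Let $s_t$ be a marked deformation on $D$, let $t_0\in[0,1]$, and let $W_1,\dots,W_p\subset D$ be discs covering its support. For $t_1$ near $t_0$, the class in $\SC_0$ of the segment from $s_{t_0}$ to $s_{t_1}$ is a signed sum of deformations on the $W_j$ that start at $s_{t_0}|_{W_j}$. As $t_1\to t_0$, these tend to constant paths in the $C^\infty$-topology, with supports in fixed compact sets.
\end{lemma}
\begin{proof}
To a function $\rho:D\to[0,1]$ associate the section $x\mapsto s_{t_0+(t_1-t_0)\rho(x)}(x)$. For $t_1$ near $t_0$, it is a solution for all $\rho$ in the convex hull of any given finite set. Let $\cl{\rho,\rho'}$ be the class of the path associated with the segment from $\rho$ to $\rho'$.

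Choose $\chi_j\geq0$ with compact support in $W_j$, whose sum is at most $1$ and equals $1$ on the support of the deformation. Put $\rho_j=\chi_1+\dots+\chi_j$. Let $\beta_j$ be a cutoff function in $W_j$ that equals $1$ on a disc containing $\supp\chi_j$. The relations give
\[ \cl{0,1}=\sum_j\cl{\rho_{j-1},\rho_j}=\sum_j\cl{\beta_j\rho_{j-1},\beta_j\rho_j}=\sum_j\bigl(\cl{0,\beta_j\rho_j}-\cl{0,\beta_j\rho_{j-1}}\bigr).\qedhere \]
\end{proof}

By compactness of $[0,1]$, such small deformations generate $\SC_0$. In particular, $\SC_0$ is generated by deformations whose jets lie in a box.

\subsection{A presentation of relative homology}

Let $s_t$ be a marked deformation, and let $K$ be a closed ball containing its support in the interior. The map $(x,t)\mapsto j^r_xs_t$ from $K\times[0,1]$ to $\widetilde\SR$ lifts on the boundary to $\Et(\widetilde\SR)$, by $(x,t)\mapsto[s_t]_x$. This defines a class in $h_{n+1}(\widetilde\SR)$, which we orient so that its boundary is $z(s_0,s_1)$. The construction respects the relations of $\SC_0$.

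\begin{proposition}\label{prop:presentation}
The homomorphism $\SC_0\to h_{n+1}(\widetilde\SR)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $B\subset\widetilde\SR$ be a box. For solutions $s,s'$ of $B$ on a disc that agree outside a closed ball, let $\cl{s,s'}\in\SC_0$ be the class of the linear path. By convexity, this is the class of every deformation from $s$ to $s'$ within $B$.

\pfstep{The inverse on a box}
We claim that $z(s,s')\mapsto\cl{s,s'}$ defines a homomorphism $\psi_B:h_{n+1}(B)\to\SC_0$. By Lemma~\ref{lem:box}, we must show that $\sum n_iz(s_i,s_i')=0$ implies $\sum n_i\cl{s_i,s_i'}=0$. Let $s_i$ and $s_i'$ be defined on $D_i$ and agree outside the closed ball $K_i$. After shrinking $D_i$, their jets lie in a compact subset of $B$.

Around each $x\in\bigcup K_i$ choose a disc $W$ that lies in $D_i$ if $x\in K_i$, and misses $K_i$ otherwise. The local degrees of $\sum n_iz(s_i,s_i')$ vanish. So, for $W$ small,
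\begin{equation}\label{eq:cancel}
\sum_{i\,:\,x\in K_i}n_i\bigl(s_i'|_W-s_i|_W\bigr)=0\quad\text{as a formal sum of solutions.}
\end{equation}
Take a staircase for finitely many of these discs, with $L$ large, and put $c_j=\sum n_i\cl{\rho_js_i,\rho_js_i'}$. Then $c_0=0$, and we show that $c_{j+1}=c_j$. If the support of $\rho_{j+1}-\rho_j$ misses $K_i$, the $i$th term does not change, as we see by restricting to a disc around $K_i$. This settles the steps that use $\chi_0$. For a step supported in $W$, each remaining term changes by
\[ n_i\bigl(\cl{\rho_js_i',\rho_{j+1}s_i'}-\cl{\rho_js_i,\rho_{j+1}s_i}\bigr). \]
These deformations can be restricted to $W$, where their sum is zero by \eqref{eq:cancel}. This proves the claim.

\pfstep{Gluing}
The maps $\psi_B$ are compatible with inclusions of boxes, by the convexity remark above. By Lemma~\ref{lem:cosheaf}, $h_{n+1}(B\cap B')$ is generated by the boxes inside $B\cap B'$, and so the $\psi_B$ glue to a map $\psi:h_{n+1}(\widetilde\SR)\to\SC_0$. It is a right inverse by construction, and it is surjective by Lemma~\ref{lem:small}.
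\end{proof}

\subsection{The fiber of the scanning map}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The scanning map factors through $Y=B(\Gamma^n\ltimes\SR)$. The maps $Y\to B\Gamma^n$ and $B\GR^f\to BJ^{\tilde r}\Gamma^n\simeq B\GL(n)$ are realizations of levelwise fiber bundles whose face maps are isomorphisms on fibers. Hence both have the fiber of $\SR\to\R^n$ as homotopy fiber \cite[Section 2]{ERW}, and the square that they form is homotopy cartesian. Thurston proved that $B\Gamma^n\to B\GL(n)$ is $(n+2)$-connected \cite{Th}. Therefore so is $Y\to B\GR^f$.

The group to be computed is thus $\pi_{n+1}(Y,B\GR)$. By (F3) and the relative Hurewicz theorem, this is the relative group $H_{n+1}$ of the map of universal covers
\[ B(\Gamma^n\ltimes\Et(\widetilde\SR))\longrightarrow B(\Gamma^n\ltimes\widetilde\SR). \]
Let $\widetilde\SR_p$ be the space of $p$-simplices in the nerve of $\Gamma^n\ltimes\widetilde\SR$. It maps to $\SR$ by a local homeomorphism. The skeletal spectral sequence has $E^1_{p,q}=h_q(\widetilde\SR_p)$, which vanishes for $q\leq n$ by Lemma~\ref{lem:cosheaf}. So our group is the cokernel of
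\[ d_0-d_1:h_{n+1}(\widetilde\SR_1)\longrightarrow h_{n+1}(\widetilde\SR)=\SC_0. \]
By Lemmas~\ref{lem:box} and~\ref{lem:cosheaf}, the source is generated by marked deformations lying over graphs in $\Gamma^n$ of embeddings of discs. Their images are exactly the relations (R2).
\end{proof}

\section{Sharpness for algebraic geometries}\label{sec:sharp}

In this section $\Psi$ has algebraic moduli. We find a family of solutions whose invariants satisfy few algebraic relations. We then show that their germs cannot occur, compressed to arbitrarily small volume, in a compact piece of another solution. This gives locally bounded invariant forms that detect elementary spheres.

We trivialize jet bundles over $\R^n$ by translations. For a function $I$ on $X_k$ and a section $s$ of $\Psi$, we write $I(s)$ for the function of $x$ obtained by evaluating $I$ on the image of $j^k_xs$ in $X_k$. For background on rational differential invariants we refer to \cite{KL}.

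\subsection{Invariants as coordinates}

By Rosenlicht's theorem \cite{Ro}, the transcendence degree of the field of rational invariants of an algebraic action is the minimal codimension of an orbit. So there are algebraically independent rational invariants $I_0,\dots,I_n$ on some $X_k$. Put $I=(I_0,\dots,I_n)$. There is a dense open set of $k$-jets of sections of $\Psi$ on which $I$ is defined and is a submersion. We call these jets \textbf{regular}.

\begin{lemma}
Every component of $B\GR$ contains the germ of a solution $s$ with regular jets such that $I(s)$ is an immersion.
\end{lemma}
\begin{proof}
Among the germs in this component with regular jet, choose one for which the rank $\rho$ of $I(s)$ is maximal. We may assume that it is a germ at $0$. Suppose that $\rho<n$. On a small cube around $0$, choose coordinates of which the first $\rho$ are components of $I(s)$.

Let $s'$ be a small perturbation of $s$, supported in the cube of half the size. The same $\rho$ components of $I(s')$ remain independent. Their level set through $0$ has positive dimension, and it connects $0$ to a point outside the support. By maximality of $\rho$, the map $I(s')$ is constant along it. Hence $I(s')(0)$ lies in the image of $I(s)$, which has measure zero in $\R^{n+1}$. But $j^k_0s'$ can be any jet near $j^k_0s$, and $I$ is a submersion. This is a contradiction.
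\end{proof}

Call a solution $u$ \textbf{normalized} if $I_i(u)=x_i$ for $1\leq i\leq n$. After reordering the invariants and applying a diffeomorphism, we may assume that $s$ is a normalized solution on a ball $D$, with values in a fibered chart.

Let $J_1,\dots,J_n$ be the Tresse derivatives of $I_0$. These are the rational invariants defined by $d(I_0(u))=\sum_iJ_i(u)\,d(I_i(u))$. If $u$ is normalized, then $J_i(u)=\partial_i(I_0(u))$. We increase $k$ by one, so that all these invariants are functions on $X_k$, and we put $b=k+a$.

Let $\Omega\subset X_k$ be the set where $I_1,\dots,I_n,J_1,\dots,J_n$ are all regular functions. It is invariant and contains the jets of $s$. Let $Q$ be the sum of the squares of generators of the ideal of common denominators of these $2n$ functions. Then $Q$, $P_i=QI_i$ and $P_i'=QJ_i$ are regular on all of $X_k$, and $Q>0$ on $\Omega$.

\subsection{A generic family}

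For $v$ small and compactly supported in $D$, the section $s+v$ is a solution and $(I_1,\dots,I_n)(s+v)$ is a diffeomorphism of $D$. Pushing $s+v$ forward by it gives a normalized solution $\overline{s+v}$. The linearization of $v\mapsto I_0(\overline{s+v})$ at $0$ is the differential operator
\[ \Lambda v=dI_0(j^kv)-\sum_{i=1}^nJ_i(s)\,dI_i(j^kv). \]
It is non-zero at every point, because the $dI_i$ are independent. Fix $x_0\in D$ at which its principal symbol is non-zero. A non-zero homogeneous operator with constant coefficients is surjective on polynomials. Solving degree by degree, we see that $v\mapsto j^l_{x_0}(\Lambda v)$ is surjective for every $l$.

Fix a compact semialgebraic neighborhood $C_0\subset\Omega$ of the jet of $s$ at $x_0$. For $h\in G_b$, let $\|h\|$ be the maximum of $1$ and the absolute values of its Taylor coefficients. A continuous semialgebraic function on a closed semialgebraic set grows at most polynomially \cite[Proposition 2.6.2]{BCR}. So there are constants $C,e>0$ such that
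\begin{equation}\label{eq:lower}
Q(h^*\sigma)^{-1}\leq C\|h\|^e\qquad\text{for }\sigma\in C_0\text{ and }|\det Dh|\geq1.
\end{equation}
Choose an integer $\ell$ so large that
\begin{equation}\label{eq:numbers}
\mu=2n\ell,\quad N=\ell^2-1,\quad L=\lfloor N/b\rfloor\qquad\text{satisfy}\qquad eb\mu/L\leq\tfrac12.
\end{equation}
We say that a function $\phi$ is \textbf{generic} at a point if every $N$-jet of a function at that point is the jet of $U(x,\nabla\phi)$, for some polynomial $U$ in $2n$ variables of degree at most $\mu$.

\begin{lemma}\label{lem:family}
There are a deformation $s_t$ on $D$, arbitrarily close to $s$, and a closed ball $V$ around $x_0$, such that for all $t\in[0,1]$ and $x\in V$:
\begin{itemize}
\item the jet of $\bar s_t$ at $x$ lies in $C_0$,
\item the function $\phi_t=I_0(\bar s_t)$ is generic at $x$, and
\item $\partial_t\phi_t(x)\neq0$.
\end{itemize}
\end{lemma}
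\begin{proof}
Genericity at $x_0$ is a Zariski open condition on the $(N+1)$-jet of $\phi$. To see that it is non-empty, translate $x_0$ to $0$ and take $\phi=\sum x_i^{\ell+1}$. The products $\prod x_i^{\alpha_i}(\partial_i\phi)^{\beta_i}$ with $0\leq\alpha_i,\beta_i<\ell$ give, up to scalars, all monomials with exponents less than $\ell^2$. So generic jets are dense.

Choose a compactly supported $w$ with $\Lambda w(x_0)\neq0$. The map $v\mapsto j^{N+1}_{x_0}I_0(\overline{s+v})$ is a submersion at $0$ on a suitable finite-dimensional space of $v$. Hence its value is generic for some arbitrarily small $v$. Put $s_t=s+v+t\varepsilon w$. The three conditions hold when $\varepsilon$ and $V$ are small.
\end{proof}

\subsection{A Schwarz lemma}

The next estimate uses auxiliary polynomials, in the manner of transcendence theory and of \cite{BP}. It works because the degree $\mu$ is much smaller than the order $N$.

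\begin{proposition}\label{prop:schwarz}
Fix $t\in[0,1]$, a solution $u$, and a compact subset $K$ of its domain. Consider all germs of diffeomorphisms $h$, at points $y\in K$, such that $h(y)\in V$ and $h^*\bar s_t=u$. Then $|\det Dh(y)|$ is bounded independently of $y$ and $h$.
\end{proposition}
\begin{proof}
All bounds below are independent of $y$ and $h$. We may assume that $|\det Dh(y)|\geq1$. Using translations, we regard the $b$-jet of $h$ as an element of $G_b$.

\pfstep{Clearing denominators}
The functions $q=Q(u)$, $P_i(u)$ and $P_i'(u)$ are smooth on the whole domain of $u$, so their $N$-jets are bounded on $K$. Near $y$, invariance gives
\[ q\,h_i=P_i(u),\qquad q\cdot(\partial_i\phi_t\circ h)=P_i'(u). \]
So if $U$ has degree at most $\mu$ and bounded coefficients, then $q^\mu\cdot\bigl(U(x,\nabla\phi_t)\circ h\bigr)$ has bounded $N$-jet at $y$. By genericity and compactness of $V$, we can choose such a $U$ for which $U(x,\nabla\phi_t)$ has the same $N$-jet at $h(y)$ as $(x_i-h_i(y))^l$. Therefore
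\begin{equation}\label{eq:powers}
q^\mu\,(h_i-h_i(y))^l\quad\text{has bounded $N$-jet at $y$, for }0\leq l\leq L.
\end{equation}

\pfstep{Extracting roots}
Fix $i$. Let $H_1+H_2+\cdots$ be the Taylor series of $h_i-h_i(y)$ at $y$, with $H_j$ homogeneous of degree $j$. Let $|H_j|$ be the supremum norm on the unit ball, and put $M_j=\max(1,|H_1|,\dots,|H_j|)$. For $j\leq b$, consider
\[ q^\mu\,\bigl(h_i-h_i(y)-H_1-\dots-H_{j-1}\bigr)^L. \]
By the binomial formula and \eqref{eq:powers}, its $N$-jet at $y$ has size at most $CM_{j-1}^L$. Its Taylor term of degree $jL\leq N$ is $q(y)^\mu H_j^L$. Taking $L$th roots, and using that $q$ is bounded above on $K$, we obtain $M_j\leq Cq(y)^{-\mu/L}M_{j-1}$. Together with \eqref{eq:lower} and \eqref{eq:numbers}, this gives
\[ \|h\|\leq Cq(y)^{-b\mu/L}\leq C'\|h\|^{eb\mu/L}\leq C'\|h\|^{1/2}. \]
Hence $\|h\|$ is bounded.
\end{proof}

\subsection{Detecting the spheres}

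\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $t\in(0,1]$, let $O_t\subset\Et(\SR)$ be the set of germs that are isomorphic to the germ of $\bar s_t$ at an interior point of $V$. It is open and $\Gamma^n$-invariant. Define an $n$-form $\omega_t$ on $\Et(\SR)$ as $dI_1\wedge\dots\wedge dI_n$ on $O_t$, and zero elsewhere. It is Borel and invariant. On the graph of a solution $u$, its coefficient at a point of $O_t$ is $\det Dh(y)$, where $h^*\bar s_t=u$. By Proposition~\ref{prop:schwarz}, $\omega_t$ is locally bounded.

\pfstep{The forms define cohomology classes}
Integrating $\omega_t$ defines a cochain on smooth singular $n$-simplices. To see that it is closed, subdivide an $(n+1)$-simplex into simplices $\sigma$ lying in charts. The bounded Borel functions $f$ with $\int_{\partial\sigma}f\,dx_1\wedge\dots\wedge dx_n=0$ include the smooth ones and are closed under bounded pointwise limits. So they include all bounded Borel functions.

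The real cohomology of $B\GR$ is computed by the double complex of smooth singular cochains on the nerve of $\GR$. Indeed, the comparison of smooth and continuous chains uses only Mayer--Vietoris and directed unions, so it holds for non-Hausdorff manifolds. By invariance, our cochain has the same pullback under source and target. It is therefore a cocycle of the total complex, and it defines a linear map $\lambda_t:H_n(B\GR;\R)\to\R$.

\pfstep{Evaluation}
For $t'\in(0,1]$, let $z_{t'}$ be the image in $B\GR$ of the elementary sphere of $(s_0,s_{t'})$. That sphere is null-homotopic in $\SR$, so $z_{t'}$ is null-homotopic in $B\GR^f$. We have
\[ \lambda_t(z_{t'})=\int_D[s_{t'}]^*\omega_t-\int_D[s_0]^*\omega_t. \]
Suppose that the germ of some $\bar s_\tau$ at $x'\in D$ is isomorphic to the germ of $\bar s_t$ at $x\in V$. Comparing $I_1,\dots,I_n$ gives $x'=x$. Comparing $I_0$ gives $\phi_\tau(x)=\phi_t(x)$, so $\tau=t$ by Lemma~\ref{lem:family}. Hence $\lambda_t(z_{t'})$ is the volume of $V$ if $t'=t$, and zero otherwise. The $z_{t'}$ are thus linearly independent.
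\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Take a degree one map $M_+\wedge S^{n-m}\to S^n$ and compose it with $z_1$. This is an element of $\pi_{n-m}\Maps(M,B\GR)$, based at a constant map, that dies in $\Maps(M,B\GR^f)$. It is non-trivial because $\lambda_1$ pulls back to a non-zero class.
\end{proof}

\section{Vanishing of the deformation group}\label{sec:vanishing}

\subsection{Deformations induced by isotopies}

Let $\SG_1$ be the group of diffeomorphisms
\begin{equation}\label{eq:sym}
(x,y)\longmapsto(f(x),f'(x)y+b(x))
\end{equation}
of $\R^2$ with $f\in\Diff_c(\R)$ and $b\in C^\infty_c(\R)$.

\begin{lemma}\label{lem:perfect}
The universal covers of $\Diff_c(\R^k)_0$, $\Cont_c(\R^{2k+1})_0$ and $\SG_1$ are perfect.
\end{lemma}
\begin{proof}
The first case is due to Thurston \cite{Th}; see also \cite[Chapter 2]{Ba}. The second rests on Rybicki's theorem \cite{Ry}. For the universal cover it follows from \cite{Na}, where $\overline{B\Cont_c}(\R^{2k+1})$ is shown to have the homology of the $(2k+1)$-fold loop space of a $(2k+2)$-connected space. The first homology group of $\overline{B\Cont_c}$ is the abelianization in question.

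The group $\SG_1$ is contractible. It is the semidirect product of the perfect group $\Diff_c(\R)$ with the compactly supported vector fields on $\R$. So it suffices to write each such field $b$ as $f_*c-c$. Take a field $c$ that is positive on a bounded open interval containing $\supp b$, is zero elsewhere, and has $c+b>0$ on that interval. The flows of $c$ and $c+b$ on the interval are conjugate by a map $f$ that is the identity near the left end. Near the right end, $f$ is a time-$T$ map of $c$. Hence $f$ extends by the identity to an element of $\Diff_c(\R)$, and $f_*c=c+b$.
\end{proof}

Write points of $\R^n$ as $(x,y)\in\R^{n-1}\times\R$. A \textbf{model} is a solution $s$ on $\R^n$ together with a group $\SG$, trivial or from Lemma~\ref{lem:perfect}, whose universal cover acts by symmetries of $s$. We require each isotopy in $\SG$ to be generated by a vector field that vanishes for large $|x|$ and grows at most linearly in $y$.

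An isotopy $\Phi_t$ of $\R^n$ with $\Phi_0=\id$ is \textbf{admissible} if, uniformly in $t$, it is the identity for $|x|\gg0$ and for $y\ll0$, and it agrees with an isotopy in $\SG$ for $y\gg0$. We call the latter isotopy its \textbf{holonomy}. In this case $\Phi_{t*}s$ is a deformation.

\begin{lemma}\label{lem:holonomy}
If $\Phi_t$ is admissible, then $\cl{\Phi_{t*}s}=0$ in $\SC(\SR)$, for every marking.
\end{lemma}
\begin{proof}
Fix a marking of $s$ and put $\kappa(\Phi)=\cl{\Phi_{t*}s}$. Admissible isotopies form a group under pointwise composition. The path $(\Phi_t\Phi'_t)_*s$ is homotopic to $\Phi_{t*}s$ followed by $\Phi_{1*}\Phi'_{t*}s$. The second piece has class $\kappa(\Phi')$ by (R2); the markings match because they do for $y\ll0$. So $\kappa$ is a homomorphism, and it is invariant under homotopies with fixed ends. By Lemma~\ref{lem:perfect}, it vanishes on compactly supported isotopies.

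Every isotopy in $\SG$ is a holonomy: multiply its vector field by a cutoff function of $y$. So after multiplying $\Phi$ by commutators, we may assume that its holonomy is a null-homotopic loop. Let $g_{t,\tau}$ be a homotopy of loops from the constant loop, at $\tau=0$, to this one. Cutting off the vector fields $\partial_\tau g_{t,\tau}$ and integrating in $\tau$ gives admissible loops $\Xi_{t,\tau}$ with holonomy $g_{t,\tau}$ and $\Xi_{t,0}=\id$. Then $\Phi_t\Xi_{t,\tau}^{-1}$ is a homotopy with fixed ends from $\Phi$ to a compactly supported isotopy.
\end{proof}

Suppose that every germ of a solution is isomorphic to a germ of a model $s$, and that every sufficiently small deformation starting at $s$ is induced by an admissible isotopy. Lemmas~\ref{lem:small} and~\ref{lem:holonomy} then give $\SC(\SR)=0$. For $n\geq2$, the scanning map is therefore $(n+1)$-connected. This applies to local diffeomorphisms to $\R^n$, with $s=\id$ and $\SG$ trivial.

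\subsection{Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:distributions}]
The first item is Theorem~\ref{thm:sharp}, with $X$ the Grassmannian. The inequality $k(n-k)\leq n$ means that $k=1$, $k=n-1$, or $(k,n)=(2,4)$. In each case we check the criterion above. The classical normal forms show that the models below contain all germs.

\pfstep{Contact structures} Take the standard structure and the trivial group, and apply Gray stability.

\pfstep{Line fields} Take the span of $\partial_y$ and $\SG=\Diff_c(\R^{n-1})_0$. A small deformation stays transverse to the hyperplanes $y=\text{const}$. Following its leaves up from $y\ll0$ gives an admissible isotopy $\Phi_t(x,y)=(\varphi_{t,y}(x),y)$ that induces it.

\pfstep{Even-contact structures} Take $\mathcal E=\xi\oplus\R\partial_y$, where $\xi$ is the standard contact structure on $\R^{n-1}$, and $\SG=\Cont_c(\R^{n-1})_0$. Apply the previous construction to the characteristic line fields of a small deformation $\mathcal E_t$. Then $\Phi_t^*\mathcal E_t$ is invariant under $\partial_y$ and equals $\mathcal E$ for $y\ll0$, so it equals $\mathcal E$ everywhere. In particular, $\varphi_{t,y}$ preserves $\xi$ for $y\gg0$.

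\pfstep{Engel structures} Take the span of $\partial_y$ and $\cos(y)Y_1+\sin(y)Y_2$, where $Y_1,Y_2$ is a frame of $\xi$ on $\R^3$. Contact isotopies act on it by Cartan prolongation. Given a small deformation, first straighten the associated even-contact structures as above. The structures then have the form of the model, with $y$ replaced by an angle function $\theta_t(x,y)$. This function satisfies $\partial_y\theta_t>0$, equals $y$ for $y\ll0$ and for $|x|\gg0$, and tends to $+\infty$ with $y$. Using $\theta_t$ as the new last coordinate, we obtain an isotopy that induces the deformation. For $y\gg0$ it preserves the model and covers a contact isotopy, so it is the prolongation of that isotopy.
\end{proof}

\subsection{A non-algebraic geometry}

We end with a geometry in which every compactly supported perturbation can be repeated infinitely often inside a compact set. Mather used such an infinite repetition for groups of homeomorphisms \cite{Ma}. Here an exponential character makes it smooth.

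Consider the contractible group
\[ H=\left\{\lambda\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}:\lambda>0,\ \tau\in\R\right\}\subset\GL(2). \]
The coordinate $\tau:H\to\R$ is a homomorphism. Let $H$ act on $\R^{d-2}$ by multiplication by $e^{-\tau}$, and let $\Psi$ be the natural bundle with fiber $\GL(2)\times_H\R^{d-2}$. A section is a pair $(A,u)$. Here $A$ is a nowhere zero nilpotent endomorphism of the tangent bundle with oriented kernel, and $u$ is a section of a vector bundle associated with $A$.

Every $A$ is locally isomorphic to $A_0=\partial_y\otimes dx$. Indeed, choose a first integral $x$ of $\ker A$ and write $A=Y\otimes dx$, fixing the sign of $x$ so that $Y$ is positively oriented. Then choose $y$ with $Yy=1$. The local symmetries of $A_0$ are the maps $g$ of the form \eqref{eq:sym} with $f'>0$. They act on $u:\R^2\to\R^{d-2}$ by
\[ g^*u=e^{\tau(Dg)}\,u\circ g. \]

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
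The space $B\GR^f$ is the homotopy quotient of the fiber by $\GL(2)$. This is $BH$, which is weakly contractible. So there are no markings, and by (F3) and Theorem~\ref{thm:obstruction} it suffices to show that $\SC(\SR)=0$. For $u$ compactly supported, let $\gamma(u)$ be the class of the deformation $(A_0,tu)$. We first prove that $\gamma(u)=0$.

\pfstep{A symmetry that contracts sections}
For $x>0$ put $\alpha(x)=\exp(-x^{-1/4})$, and define
\[ \Theta(x,y)=(\xi,\eta)=\left(\int_1^x\frac{dx}{\alpha},\ \frac{y-\sqrt x}{\alpha(x)}\right). \]
This is a diffeomorphism from the half-plane $x>0$ onto $\R^2$. It has the form \eqref{eq:sym}, so it preserves $A_0$. A computation gives
\[ \tau(D\Theta)=-\frac1{2\sqrt x}-\alpha'\eta,\qquad
Z:=\Theta^*\partial_\xi=\alpha\,\partial_x+\Bigl(\alpha'\,(y-\sqrt x)+\frac{\alpha}{2\sqrt x}\Bigr)\partial_y. \]
Since $\alpha$ is flat at $0$, the field $Z$ extends by zero to a smooth vector field on $\R^2$. It is complete, because $\alpha$ is bounded and the second component is affine in $y$. Its time $-1$ map $h$ is a symmetry of $A_0$ on all of $\R^2$.

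\pfstep{Infinite repetition}
Dilations and translations preserve $A_0$. By (R2) we may therefore assume that $u$ is supported in $(-1,0)\times(-1,1)$. Put
\[ v(\xi,\eta)=\sum_{j\geq0}u(\xi+j,\eta),\qquad
U=\Theta^*v=\exp\Bigl(-\frac1{2\sqrt x}-\alpha'\eta\Bigr)\,v\circ\Theta. \]
All derivatives of $v$ are bounded, and $\xi\leq0$ and $|\eta|\leq1$ on its support. So $U$ has bounded support, and each of its derivatives is bounded by
\[ C\,x^{-l}\exp\bigl(l\,x^{-1/4}-\tfrac12x^{-1/2}\bigr) \]
for some $C$ and $l$. This tends to $0$ as $x\to0$. Hence $U$ extends by zero to a smooth compactly supported section on $\R^2$.

By construction $U=h_*U+\Theta^*u$, and the support of $\Theta^*u$ lies in a disc on which $h_*U$ vanishes. Switching on the two summands one after the other, we obtain from (R1) and (R2) that
\[ \gamma(U)=\gamma(h_*U)+\gamma(\Theta^*u)=\gamma(U)+\gamma(u). \]
Thus $\gamma(u)=0$.

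\pfstep{General deformations}
By Lemma~\ref{lem:small} and the local normal form, it suffices to treat deformations $(A_t,u_t)$ in which $A_t$ is a small deformation of $A_0$. After cutting off $u_t$ outside a disc containing the support, we may assume that they are defined on $\R^2$ and that the $u_t$ are supported in a fixed compact set.

The line field $\ker A_t$ is transverse to the horizontal lines. So the construction of the normal form gives global coordinates $(x_t,y_t)$ that equal $(x,y)$ for $y\ll0$ and for $|x|\gg0$. For $y\gg0$ they preserve $A_0$, so there they are given by an element of $\SG_1$. Hence $A_t=\Phi_{t*}A_0$ for an isotopy $\Phi_t$ that is admissible for the model $(A_0,0)$ with group $\SG_1$.

By linear interpolation in $u$, the deformation is homotopic to the concatenation of
\[ (A_0,(1-t)u_0),\qquad(A_t,0),\qquad(A_1,tu_1). \]
The first piece has class $-\gamma(u_0)=0$, and the third has class $\gamma(\Phi_1^*u_1)=0$. The second has class zero by Lemma~\ref{lem:holonomy}.
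\end{proof}

\end{document}
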